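\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Orb}{\mathbb{O}}
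\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title[Integrability on all symplectic leaves]
{Integrability of Lax hierarchies on all symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hierarchies of Lax equations on a compact Riemann surface for a
complex reductive group, with the principal parts of the Lax operator in
arbitrary coadjoint orbits. We prove that on every symplectic leaf, in
every genus, the hierarchy is Liouville integrable by algebraic
functions: it extends to a complete system of commuting Hamiltonian Lax
flows. In general the spectral Hamiltonians alone do not suffice. For a
semisimple group and genus at least two we find the exact number of
missing Hamiltonians. If, moreover, the Lie algebra is simple and a
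multiple pole is allowed, this number vanishes on all leaves if and only
if the algebra embeds into $\so(8)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

The Hamiltonian theory of Lax equations on a Riemann surface of arbitrary
genus is due to I.M.Krichever \cite{Kr}, who treated $\gl(n)$ by means of
Tyurin parameters. Using the Lax operator algebras of \cite{KS},
O.K.Sheinman \cite{Sh09} carried it over to the orthogonal and symplectic
algebras. The main theorem of \cite{Sh09} says that the commuting flows
$\partial_aL=[L,M_a]$ are Hamiltonian for the Krichever--Phong form, the
Hamiltonians $H_a$ being Laurent coefficients of the spectral invariants
of $L$. It was later extended to semisimple algebras, see the survey
\cite{Sh16}.

That theorem does not say how many of the $H_a$ are independent, so it
does not decide whether the hierarchy is integrable. The phase spaces are
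the symplectic leaves of meromorphic Hitchin systems, obtained by fixing
the coadjoint orbits of the principal parts of $L$. The $H_a$ are known
to be complete in the absence of poles \cite{Hi,Fa}, on general leaves
\cite{Bot,Ma} (see \cite[Theorem 2.4]{HM} for regular or closed orbits),
and for parahoric Hitchin systems \cite{BKV}. As stressed in
\cite{BKV,Boa}, integrability of the general leaf does not imply that of
a particular one. J.C.Lee and S.Lee \cite{LL} have recently studied the
leaves given by arbitrary adjoint orbits of residues, and their partial
compactifications. We know of no integrability theorem covering arbitrary
orbits at multiple poles.

Here we prove such a theorem (Theorem \ref{T:main}). \emph{For every
connected reductive group, every genus and every leaf, the hierarchy is
contained in a Liouville integrable system of Lax equations with
algebraic Hamiltonians.} It is also integrable in the noncommutative
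sense of \cite{MF}, with rational integrals. For a semisimple group and
genus $g\ge2$ we compute the number of independent $H_a$ on every leaf
(Theorem \ref{T:count}). This leads to a classification (Theorem
\ref{T:class}). \emph{For a simple algebra $\g$ and $g\ge2$, the $H_a$ are
complete on all leaves with poles bounded by a divisor $D$ if and only if
$D$ has no multiple points or $\g$ embeds into $\so(8)$.}

Two questions remain open. The additional Hamiltonians are single-valued
on a finite covering of an open part of the leaf, and we do not know
whether the covering can always be removed. Also, we do not have the
classification for $g\le1$; we show that for $g=0$ it is different.

In Section \ref{S:Loper} we define $L$-operators and attach a
finite-dimensional symplectic space to each of their Laurent expansions.

In Section \ref{S:sympl} we recall the symplectic structure and the
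Hamiltonian property of the flows. We use the deformation complex of
\cite{Bot,Ma}, so that nothing depends on a parametrization of bundles.

In Section \ref{S:Ham} we show that the lack of spectral Hamiltonians is
measured by the local spaces at the poles. The other points are excluded
by a reduction to a Borel subalgebra, an idea taken from V.Ginzburg's
work on the nilpotent cone \cite{Gi}.

In Section \ref{S:integr} we construct the missing integrals. We apply
the argument shift polynomials of Mishchenko and Fomenko to the Laurent
expansions of $L$. The resulting functions are not gauge invariant, but
for a suitable class of gauges their level sets project to Lagrangian
subvarieties of the leaf.

In Section \ref{S:count} we count the independent $H_a$ and treat the
subalgebras of $\so(8)$. The examples of Section \ref{S:ex} complete the
classification.

\section{$L$-operators and their local invariants}\label{S:Loper}

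Let $G$ be a connected complex reductive group of rank $r$, and $\g$ its
Lie algebra, $\dim\g=r+2N$. Fix a nondegenerate invariant symmetric form
$\langle\, ,\rangle$ on $\g$, and homogeneous generators
$\chi=(\chi_1,\dots,\chi_r)$ of the invariant polynomials, of degrees
$d_1,\dots,d_r$. For $X\in\g$ let $\g_X$ be its centralizer, and put
\[
 B_X(\xi,\eta)=\langle X,[\xi,\eta]\rangle=\langle\xi,[\eta,X]\rangle,
 \qquad \kappa_X([\xi,X],[\eta,X])=B_X(\xi,\eta).
\]
Thus $\kappa_X$ is the Kirillov form on the tangent space $[\g,X]$ to the
orbit.

Let $\cO$ be the ring of convergent power series in $z$, and $\cK$ its
field of fractions. A \emph{principal part} of order at most $m$ is a
polynomial $\mu\in z^{-1}\g[z^{-1}]$ of degree at most $m$. By the
residue pairing, these form the dual of the Lie algebra of
$G_m=G(\cO/z^m)$. We write $\Orb_\mu$ for the coadjoint orbit of $\mu$.

Let $\Sigma$ be a compact Riemann surface of genus $g$ with canonical
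bundle $K$. Fix an effective divisor $D=\sum m_iP_i$, a local coordinate
$z$ at each $P_i$, and principal parts $\mu_i$ of order at most $m_i$. An
\emph{$L$-operator of type $(\mu_i)$} is a principal $G$-bundle $E$ with a
section $L$ of $\ad E\otimes K(D)$ such that $L=(\mu_i+O(1))\,dz$ in some
trivialization near $P_i$, for each $i$. Such trivializations are called
\emph{adapted}; outside $D$ all trivializations are adapted. In an
adapted trivialization near $x\in\Sigma$ we write $L=L_x\,dz$.

A meromorphic trivialization of $E$ turns $L$ into a $\g$-valued
meromorphic $1$-form. At a point $\gamma\notin D$ where it degenerates,
$L$ is subject to the condition that $\Ad(\Psi_\gamma)L$ be holomorphic,
$\Psi_\gamma$ being the transition function. For $\Psi_\gamma=z^h\psi$
with constant $\psi$, these are the conditions at the Tyurin points which
define Lax operator algebras \cite{KS,Sh09,Sh16}.

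Let $\phi\in\g(\cK)$ have principal part $\mu$. Since $\cO$ is a discrete
valuation ring, $\g(\cO)$ has a basis
$\xi_1,\eta_1,\dots,\xi_s,\eta_s,\zeta_1,\zeta_2,\dots$ in which the only
nonzero values of $B_\phi$, up to skew-symmetry, are
\begin{equation}\label{E:normal}
 B_\phi(\xi_j,\eta_j)=z^{e_j},\qquad e_j\in\mathbb Z .
\end{equation}
We call the $e_j$ the \emph{exponents} of $\phi$, and call $\phi$
\emph{regular} if $s=N$. Put
\[
 W=[\g(\cK),\phi],\quad \Lambda=W\cap\g(\cO),\quad
 \Lambda'=[\g(\cO),\phi],\quad \tau(\phi)=\Lambda/(\Lambda\cap\Lambda').
\]
We endow $W$ with the $\C$-valued form $\res\kappa_\phi\,dz$.

\begin{lemma}\label{L:local}
The lattices $\Lambda$ and $\Lambda'$ are orthogonal complements of each
other in $W$. There is an orthogonal sum of symplectic spaces
\begin{equation}\label{E:split}
 (\Lambda+\Lambda')/(\Lambda\cap\Lambda')=\tau(\phi)\oplus T_\mu\Orb_\mu,
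\end{equation}
where the second summand carries its Kirillov form. Moreover,
\begin{equation}\label{E:dims}
 \dim\tau(\phi)=2\sum_j\max(e_j,0),\qquad
 \dim\Orb_\mu=2\sum_j\max(-e_j,0).
\end{equation}
\end{lemma}

\begin{proof}
In terms of the dual basis, $[\eta_j,\phi]=z^{e_j}\xi_j^*$ and
$[\xi_j,\phi]=-z^{e_j}\eta_j^*$. Hence $\Lambda$ is spanned by the
$\xi_j^*,\eta_j^*$, the lattice $\Lambda'$ is spanned by the
$z^{e_j}\xi_j^*,z^{e_j}\eta_j^*$, and
$\kappa_\phi(\xi_j^*,\eta_j^*)=z^{-e_j}$. Taking principal parts
identifies $\Lambda'/(\Lambda\cap\Lambda')$ with $T_\mu\Orb_\mu$, and the
form there is $\res\langle\mu,[\xi,\eta]\rangle dz$. All assertions
follow.
\end{proof}

\section{Symplectic structure and Lax equations}\label{S:sympl}

Consider an algebraic family of $L$-operators of type $(\mu_i)$ over a
smooth irreducible variety $\cP$. Let $\delta$ be the exterior derivative
on $\cP$. Take a nonempty finite set $S\subset\Sigma$ containing the
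$P_i$, disjoint discs $U_x$ around its points, and
$U_0=\Sigma\setminus S$. Over a small polydisc in $\cP$ we can choose a
holomorphic trivialization on $U_0$ and adapted trivializations on the
$U_x$. Let $\Psi_x$ be the transition functions, so that
$L_x\,dz=\Ad(\Psi_x)L$. The Krichever--Phong form is
\begin{equation}\label{E:KP}
 \omega=-\delta\sum_{x\in S}\res_x\langle L,\Psi_x^{-1}\delta\Psi_x\rangle .
\end{equation}
In \cite{Kr,Sh09} it is written with the eigenvector matrix of $L$ in
place of $\Psi_x$. One may also remove smaller closed discs from $U_0$
and read the residues as contour integrals. This allows meromorphic
trivializations with moving Tyurin points.

Let $\cA\subset\ad E$ be the sheaf of those $\eta$ for which $[\eta,L]$
is holomorphic. Let $\cZ$ and $\cQ$ be the kernel and the cokernel of
\begin{equation}\label{E:complex}
 \cA\longrightarrow\ad E\otimes K,\qquad \eta\mapsto[\eta,L],
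\end{equation}
and let $V$ be the first hypercohomology group of this complex. Its
elements are represented by cocycles $(u_0,u_x,\xi_x)$. Here $u_0,u_x$
are holomorphic sections of $\ad E\otimes K$ on $U_0,U_x$, and $\xi_x$ is
a section of $\ad E$ on $U_0\cap U_x$ with $u_x-u_0=[\xi_x,L]$. The
coboundaries are $([\eta_0,L],[\eta_x,L],\eta_x-\eta_0)$ for sections
$\eta_0,\eta_x$ of $\cA$.

A tangent vector to $\cP$ at $p$ gives the cocycle
$(\dot L,\dot L_x\,dz,\Psi_x^{-1}\dot\Psi_x)$. This defines a map
$T_p\cP\to V$. By the Maurer--Cartan equation, \eqref{E:KP} is the
pull-back of the form
\begin{equation}\label{E:form}
 \omega(v,v')=\sum_{x\in S}\res_x\bigl(\langle\xi_x,u_0'\rangle
 -\langle u_0,\xi_x'\rangle+\langle L,[\xi_x,\xi_x']\rangle\bigr).
\end{equation}
If $v$ is a coboundary, the right hand side equals
$\sum\res_x(\langle\eta_x,u_x'\rangle-\langle\eta_0,u_0'\rangle)=0$. Thus
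$\omega$ is well defined on $V$.

We call $\cP$ a \emph{symplectic leaf}, or simply a \emph{leaf}, if
$T_p\cP\to V$ is bijective for all $p$. This includes the symplectic
leaves of \cite{Bot,Ma}, but no stability is required. By a general point
we mean a point of a suitable dense Zariski open set.

\begin{lemma}\label{L:filt}
The form $\omega$ is nondegenerate on $V$, and
\begin{equation}\label{E:dimV}
 \dim V=2(g-1)\dim\g+\sum_i\dim\Orb_{\mu_i}+2h^0(\cZ).
\end{equation}
Let $V_1=H^1(\cZ)\subset V$, and let $V_2$ consist of the classes for
which $u_0\in[\g,L]$ at general points of $\Sigma$. Then
$V_1\subset V_2=V_1^\perp$, and $v\mapsto(u_x/dz)$ induces an isomorphism
of symplectic spaces
\begin{equation}\label{E:middle}
 V_2/V_1\cong\bigoplus_{x\in\Sigma}\tau(L_x).
\end{equation}
\end{lemma}

\begin{proof}
There is an exact sequence $0\to H^1(\cZ)\to V\to H^0(\cQ)\to0$. The
stalk of $\cQ$ at $x$ is $\g(\cO)/(\Lambda\cap\Lambda')$, with the
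lattices formed for $\phi=L_x$. Its torsion is $\tau(L_x)$. The quotient
of $\cQ$ by its torsion is $\cZ^*\otimes K$, because $W$ is the
orthogonal complement of the centralizer of $\phi$. Hence
$V/V_2=H^0(\cZ^*\otimes K)$, and \eqref{E:middle} is a linear
isomorphism.

A class $v\in V_1$ is represented by $(0,0,\xi_x)$ with $[\xi_x,L]=0$.
Then \eqref{E:form} is the Serre pairing between $V_1$ and $V/V_2$. This
pairing is perfect, so $V_1^\perp=V_2$. Now let $v,v'\in V_2$. Enlarge
$S$ to contain the support of the torsion. Since $U_0$ is Stein, we can
arrange that $u_0=u_0'=0$. Then $u_x=[\xi_x,L]$, $u'_x=[\xi'_x,L]$, and
\eqref{E:form} is the sum of the forms of the spaces $\tau(L_x)$. These
are nondegenerate, hence so is $\omega$.

The zeroth hypercohomology of \eqref{E:complex} is $H^0(\cZ)$, and the
second is $H^1(\cQ)=H^0(\cZ)^*$. The sheaf $\ad E/\cA$ has length
$\sum\dim\Orb_{\mu_i}$. The Riemann--Roch theorem now gives
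\eqref{E:dimV}.
\end{proof}

\begin{remark}
The kernel of $V\to H^1(\ad E)$ is coisotropic: it contains the image of
$H^0(\ad E\otimes K)$ and is its orthogonal complement. Suppose a family
contains all first order deformations of $L$, of the given type, on a
fixed bundle. Then it is a leaf as soon as $\omega$ is nondegenerate on
it. In this way our results apply to phase spaces written in Tyurin
parameters.
\end{remark}

Suppose a tangent vector to $\cP$ is represented by
$(0,[\xi_x,L],\xi_x)$ with meromorphic $\xi_x$. Comparing this with the
cocycle given by a meromorphic trivialization, we obtain a Lax equation
with meromorphic $M$:
\begin{equation}\label{E:Lax}
 \dot L=[L,M],\qquad M=\Psi_x^{-1}\dot\Psi_x-\xi_x-\eta_x\ \text{ on }U_x ,
\end{equation}
where $\eta_x$ is a holomorphic section of $\ad E$.

For $a=(P,j,k)$, where $P$ is a point of $D$ (any fixed point if $D=0$)
and $k\in\mathbb Z$, define the \emph{spectral Hamiltonian}
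\[
 H_a=-\res_P z^{-k}\chi_j(L_P)\,dz .
\]
These functions span the linear coordinates of the map
\[
 H=\chi(L):\cP\to\bigoplus_jH^0(K(D)^{d_j}).
\]
Let $\partial_a\in V_1$ be the class of $(0,0,\xi_x)$, where
$\xi_P=-z^{-k}\nabla\chi_j(L_P)$ and the other $\xi_x$ vanish. By
\eqref{E:form}, $\omega(\partial_a,\cdot)=\delta H_a$. Since $V_1$ is
isotropic, on a leaf the $H_a$ are in involution, and their flows
$\partial_aL=[L,M_a]$ commute. This is the hierarchy of
\cite{Kr,Sh09,Sh16}, together with its Hamiltonian property.

\section{Spectral Hamiltonians}\label{S:Ham}

From now on $\cP$ is a leaf of dimension $2n$, and $\rho$ is the number
of independent spectral Hamiltonians on it. We call them \emph{complete}
if $\rho=n$.

\begin{lemma}\label{L:hol}
Let $T$ be a polydisc with coordinates $t_i$, and $\Delta$ a disc with
coordinate $z$. Let $X:T\times\Delta\to\g$ be holomorphic, with $\chi(X)$
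independent of $t$. On the open set where $\ad X$ has maximal rank we
have $\partial_{t_i}X\in[\g,X]$, and the functions
$\kappa_{ij}=\kappa_X(\partial_{t_i}X,\partial_{t_j}X)$ extend
holomorphically to $T\times\Delta$.
\end{lemma}

\begin{proof}
A fibre of $\chi$ consists of finitely many orbits, and an orbit does not
meet the closure of another orbit of the same dimension. So on our open
set, for fixed $z$, the map $X$ locally takes values in one orbit. This
proves the first assertion. By Cramer's rule, the form
$\sigma=\sum_{i<j}\kappa_{ij}\,dt_i\wedge dt_j\wedge dz$ is meromorphic.
Suppose it has a pole along a hypersurface.

The pairs formed by a point $(t,z)$ and a Borel subalgebra containing
$X(t,z)$ make up an analytic space, projective and surjective over
$T\times\Delta$. Cutting it by hyperplanes and normalizing a dominant
component, we get a proper generically finite covering. Over a general
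point of the hypersurface, a branch of this covering is smooth and is
given by $w\mapsto w^l$ in a transversal coordinate. The pull-back of
$\sigma$ to this branch still has a pole. On the branch we can write
$X=\Ad(\psi)b$, where $\psi$ and $b$ are holomorphic, with values in $G$
and in a fixed Borel subalgebra $\fb$. We obtain a contradiction by
showing that
\[
 \sigma=-d\langle b,\psi^{-1}d\psi\rangle\wedge dz .
\]

It suffices to compare the two $2$-forms on a slice $z=\mathrm{const}$
near a general point. There $X=\Ad(\psi_0)X_0$ with constant $X_0\in\fb$,
and $X^*\kappa=-d\langle X_0,\psi_0^{-1}d\psi_0\rangle$. On a dense open
set $\psi_0^{-1}\psi$ stays in one Bruhat cell. So locally
$\psi=\psi_0b_1\dot wb_2$, where $\dot w$ is constant and $b_1,b_2$ are
holomorphic with values in the Borel subgroup. Then
\[
 \langle b,\psi^{-1}d\psi\rangle=\langle X_0,\psi_0^{-1}d\psi_0\rangle
 +\langle X_0,db_1\,b_1^{-1}\rangle+\langle b,b_2^{-1}db_2\rangle .
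\]
The pairing on $\fb$ factors through $\fb/[\fb,\fb]$. In this quotient
the Maurer--Cartan forms are closed, and the class of $b$ is constant
because $\chi(b)$ is. Hence the last two terms are closed.
\end{proof}

\begin{lemma}\label{L:rank}
At a general point of $\cP$ we have $\ker\delta H=V_2$, the vectors
$\partial_a$ span $V_1$, and $\tau(L_x)=0$ for all $x\notin D$. In
particular,
\begin{equation}\label{E:rank}
 2(n-\rho)=\sum_i\dim\tau(L_{P_i}).
\end{equation}
\end{lemma}

\begin{proof}
Take a point at which the rank of $\delta H$ and the generic rank of
$\ad L$ along $\Sigma$ are both maximal. Near it the level set of $H$ is
a polydisc $T$ with tangent space $\ker\delta H$. This space contains
$V_2=V_1^\perp$, because $\partial_a\in V_1$. For $x\notin D$ apply Lemma
\ref{L:hol} to $L_x(t,z)$. Its first assertion gives
$\ker\delta H\subset V_2$. Hence equality holds, and by passing to
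orthogonal complements we see that the $\partial_a$ span $V_1$. Its
second assertion shows that the form of $\tau(L_x)$ vanishes on the image
of $V_2$. This image is all of $\tau(L_x)$ and the form is nondegenerate,
so $\tau(L_x)=0$. Now \eqref{E:rank} follows from \eqref{E:middle}.
\end{proof}

\section{Integrability on an arbitrary leaf}\label{S:integr}

\begin{theorem}\label{T:main}
Let $G$ be any connected reductive group, $\Sigma$ a compact Riemann
surface of any genus, and $\cP$ a leaf of any type $(\mu_i)$. Let
$\dim\cP=2n$, and let $\rho$ be the number of independent $H_a$.

\noindent {\rm(1)} The flows $\partial_a$ have $2n-\rho$ independent
common first integrals which are rational functions on $\cP$.

\noindent {\rm(2)} There are a dominant \'etale map $\cP'\to\cP$ and
regular functions $F_1,\dots,F_n$ on $\cP'$, in involution and with
independent differentials, such that $F_1,\dots,F_\rho$ are spectral
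Hamiltonians. The $F_j$ commute with all $H_a$. Their flows are Lax
equations of the form \eqref{E:Lax}, with $\xi_x=0$ outside the marked
points.
\end{theorem}

For the proof we need two known results. The first is Elashvili's
conjecture, proved in \cite{Ya,dG,CM}:
\begin{equation}\label{E:El}
 \ind\g_X=r\quad\text{for every }X\in\g .
\end{equation}
Here the index of a Lie algebra is the least dimension of a coadjoint
stabilizer. By Bolsinov's criterion \cite{Bol}, \eqref{E:El} implies that
on every orbit some argument shift algebra is complete; see
\cite[Section 2]{PY}. After conjugating the shift vector, this reads as
follows.

\smallskip\noindent
(MF) \emph{If $X\in\g$ and $\dim[\g,X]=2s$, there are Poisson commuting
polynomials $f_1,\dots,f_s$ on $\g$ whose differentials at $X$ are
independent on $[\g,X]$.}
\smallskip

We also need a lemma, which we prove by the usual induction of the orbit
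method.

\begin{lemma}\label{L:Lagr}
Every coadjoint orbit of a connected linear algebraic group $J$ contains
a nonempty smooth locally closed Lagrangian subvariety.
\end{lemma}

\begin{proof}
Let $\mu\in\fj^*$, let $\fu$ be the Lie algebra of the unipotent radical
$U$, and let $J'$ be the identity component of the stabilizer of
$\mu|_\fu$. Suppose $J'=J$. Then $\mu|_\fu$, extended by zero on a Levi
factor, is a character of $\fj$. So the orbit is a translate of an orbit
of the reductive group $J/U$, and we take the smooth part of a level set
in (MF).

Otherwise, by induction on $\dim J$, the $J'$-orbit of $\mu|_{\fj'}$
contains a smooth Lagrangian subvariety. Let $R'$ be its preimage in
$J'\mu$. For $\mu'\in R'$ consider the form $\mu'([\, ,])$ on $\fj$. We
have $\mu'|_\fu=\mu|_\fu$ and $\fj'=\fu^\perp$, and $T_{\mu'}R'=\fa\mu'$
for a maximal isotropic subspace $\fa$ of $\fj'$. As $\fu$ is nilpotent,
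it has a subalgebra $\fq$ which is a maximal isotropic subspace of $\fu$
(a polarization of $\mu|_\fu$).

The isotropic subspace $\fq+\fa$ is maximal in $\fj$. Indeed, if $\xi$ is
orthogonal to it, then $\xi$ pairs with $\fu$ in the same way as some
$\xi_1\in\fq$. The difference $\xi-\xi_1$ lies in $\fj'$ and is
orthogonal to $\fa$, hence lies in $\fa$. Consequently the differential
of the action map $\exp(\fq)\times R'\to J\mu$ has Lagrangian image at
every point. A smooth dense open part of the image of this map is the
required subvariety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Shrink $\cP$ so that Lemma \ref{L:rank} holds everywhere and the generic
rank $2s$ of $\ad L$ along $\Sigma$ is constant. If $D=0$ or $s=0$, then
$\rho=n$ by \eqref{E:rank}, and there is nothing to prove. We exclude
these cases.

(1) Put $k=n+1$. By \eqref{E:dims} and \eqref{E:rank}, all exponents at
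the $P_i$ are less than $k$, so $z^k\Lambda\subset\Lambda'$. Consider the
principal bundle over $\cP$ of trivializations of $E$ modulo $z^{k+m_i}$
at the $P_i$. The expansions of $L$ modulo $z^k$ map it to a vector
space, equivariantly for $\prod G_{k+m_i}$. By Rosenlicht's theorem,
rational invariants separate general orbits in the closure of the image.
These invariants descend to rational functions on $\cP$. At a general
point, $v\in V$ annihilates all of them if and only if
\[
 u_{P_i}/dz\in\Lambda'+z^k\g(\cO)\quad\text{for all }i .
\]
For $v\in V_2$ this means $u_{P_i}/dz\in\Lambda'+z^k\Lambda=\Lambda'$,
that is, $v\in V_1$. Hence the differentials of these functions and of
the $H_a$ have common kernel $V_1$, which has dimension $\rho$.

(2) \emph{Step 1: a space of gauges.} By Lemma \ref{L:Lagr}, choose
smooth Lagrangian subvarieties $R_i\subset\Orb_{\mu_i}$. Fix a point of
$\cP$, and trivializations near the $P_i$ in which $L=\phi_i\,dz$ has
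principal part in $R_i$. Put $X_i=z^{m_i}\phi_i\in\g(\cO)$. Apply (MF) to
the value of $X_i$ at a general small $z$, and regard the resulting
polynomials as a map $f_i:\g\to\C^s$. The $\cO$-linear map
\[
 A_i:\g(\cO)\to\cO^s,\qquad A_i\xi=df_i(X_i)\,[\xi,X_i]
\]
has rank $s$. Choose $c$ such that
\begin{equation}\label{E:minor}
 \text{every $A_i$ has a minor of order $s$ which is nonzero modulo $z^c$,}
\end{equation}
and now put $k=c+\max m_i$.

Keep $f_i$, $c$ and $k$ fixed. Consider all points of $\cP$ together with
trivializations modulo $z^k$ at the $P_i$ in which the principal parts
lie in $R_i$ and \eqref{E:minor} holds. Condition \eqref{E:minor} is
open, so they form a nonempty variety, smooth over $\cP$. Let
$\pi:\widehat\cP\to\cP$ be one of its components. The series $X_i$ are
defined on it modulo $z^k$, so we have a regular map to a vector space
\[
 \Phi=\bigl(H,\ (f_i(X_i)\bmod z^k)_i\bigr).
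\]

\emph{Step 2: the subspace $\pi_*\ker\delta\Phi\subset V$ is Lagrangian
at every point of $\widehat\cP$.} Extend the given trivializations to
holomorphic ones. We first work at one point $P_i$ and omit the index
$i$. Put
\[
 \ell=\{u\in W\mid df(X)\,u=0\}.
\]
The components of $f$ commute and $A$ has rank $s$. So $\ell$ is a
Lagrangian $\cK$-subspace of $(W,\kappa_\phi)$. For the lattice
$\Gamma=\Lambda+\Lambda'$ we have
$(\ell\cap\Gamma)^\perp=\ell+\Gamma^\perp$, as is seen by extending a
basis of $\ell\cap\Gamma$ to a basis of $\Gamma$. Therefore the image of
$\ell\cap\Gamma$ in the space \eqref{E:split} is Lagrangian.

Let $C\subset\Gamma$ be the preimage of the coisotropic subspace
$\tau(\phi)\oplus TR$. Then $C^\perp$ consists of the elements of
$\Lambda'$ whose principal part is tangent to $R$, and
$C/C^\perp=\tau(\phi)$. By linear symplectic reduction, the image
$\lambda$ of $\ell\cap C$ in $\tau(\phi)$ is Lagrangian.

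Every vector in $\ker\delta\Phi$ lies over a vector $v\in V_2$. Let
$v_i\in\tau(\phi_i)$ be the components of $v$ in \eqref{E:middle}. The
lifts of $v$ to $\widehat\cP$ differ by infinitesimal changes of
trivialization which keep the principal parts in $R_i$. So, as the lift
varies, the variation $u$ of $\phi_i$ runs over the whole coset
$v_i\in C/C^\perp$, independently for different $i$. The lift lies in
$\ker\delta\Phi$ if and only if at each $P_i$
\begin{equation}\label{E:trunc}
 df(X)\,(z^mu)\in z^k\cO^s .
\end{equation}
If $v_i\in\lambda$, we satisfy \eqref{E:trunc} by taking $u\in\ell$.
Conversely, assume \eqref{E:trunc}. By \eqref{E:minor} the image of $A$
contains $z^c\cO^s$. Hence $df(X)(z^mu)=A\xi$ for some
$\xi\in z^m\g(\cO)$. Then $u-[\xi,\phi]\in\ell$, while
$[\xi,\phi]\in\Lambda\cap\Lambda'\subset C^\perp$. Thus
$v_i\in\lambda$.

We have shown that $\pi_*\ker\delta\Phi$ is the preimage in $V_2$ of
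$\bigoplus\lambda_i$. By Lemmas \ref{L:filt} and \ref{L:rank} it is
Lagrangian.

\emph{Step 3: the integrals.} Let $Y$ and $I\subset\cP\times Y$ be smooth
dense open parts of the images of $\Phi$ and $(\pi,\Phi)$. By generic
smoothness we may assume that $I\to\cP$ and $I\to Y$ are submersions, and
that the tangent spaces to the fibres $I_y$ are the spaces
$\pi_*\ker\delta\Phi$. By Step 2, the $I_y$ are Lagrangian subvarieties
of $\cP$.

Fix $(p,y)\in I$ and an $n$-dimensional subspace $\Pi\subset T_{(p,y)}I$
which projects onto a complement of $T_pI_y$ in $T_p\cP$. It maps
injectively to $T_yY$. Let $Y'\subset Y$ be a smooth affine locally
closed subvariety through $y$ whose tangent space is the image of $\Pi$.
The preimage of $Y'$ in $I$ is smooth, with tangent space
$T_pI_y\oplus\Pi$ at $(p,y)$. So an irreducible neighborhood $\cP'$ of
$(p,y)$ in it is \'etale over $\cP$.

The submersion $\cP'\to Y'$ has Lagrangian fibres. Hence all functions
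pulled back from $Y'$ are in involution. They include the $H_a$, since
$H$ is a component of $\Phi$. Complete $\rho$ independent $H_a$ to a
transcendence basis $F_1,\dots,F_n$ of $\C[Y']$, and shrink $\cP'$ so
that their differentials are independent.

The vector fields of the $F_j$ lie in $\ker\delta H=V_2$. By Lemma
\ref{L:rank}, $V_2$ is spanned by the $\partial_a$ and by the classes
$(0,[\xi_x,L],\xi_x)$ with $\xi_{P_i}\in\g(\cK)$ and $\xi_x=0$ elsewhere.
So these flows have the form \eqref{E:Lax}.
\end{proof}

\begin{remark}
If $n-\rho\le1$, part (1) already gives Liouville integrability by
rational functions. We shall see in Section \ref{S:ex} that $n-\rho$ is
unbounded even for a single double pole.
\end{remark}

\section{The number of independent Hamiltonians}\label{S:count}

In this section $G$ is semisimple. Let $\mu$ be a principal part. The
exterior power $\wedge^NB_{\mu+Y}$ is a Laurent polynomial in $z$ whose
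coefficients are polynomials in $Y\in\g$. Write
\begin{equation}\label{E:nu}
 \wedge^NB_{\mu+Y}=z^{-\nu(\mu)}\bigl(Q(Y)+O(z)\bigr),\qquad Q\not\equiv0,
\end{equation}
and define the \emph{defect} by $\df\mu=\frac12\dim\Orb_\mu-\nu(\mu)$.

\begin{lemma}\label{L:def}
If $\phi=\mu+Y+O(z)$ is regular, then $\dim\tau(\phi)\ge2\df\mu$. If
$Q(Y)\ne0$, then $\phi$ is regular and equality holds.
\end{lemma}

\begin{proof}
The element $\phi$ is regular exactly when $\wedge^NB_\phi\ne0$. By
\eqref{E:normal} and \eqref{E:dims}, the order of $\wedge^NB_\phi$ at
$z=0$ is then $\sum e_j=\frac12(\dim\tau(\phi)-\dim\Orb_\mu)$. It remains
to substitute the series $\phi-\mu$ for $Y$ in \eqref{E:nu}.
\end{proof}

\begin{theorem}\label{T:count}
Let $G$ be semisimple and $g\ge2$. Leaves of every type $(\mu_i)$ exist,
and on each of them
\[
 \rho=(g-1)\dim\g+\sum_i\nu(\mu_i),\qquad n-\rho=\sum_i\df\mu_i .
\]
\end{theorem}

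\begin{proof}
Put $d=2(g-1)\dim\g+\sum\dim\Orb_{\mu_i}$. We use the theorem of
Beilinson and Drinfeld that for $g\ge2$ and $j>0$, the bundles with
$h^0(\ad E)=j$ form a substack of codimension greater than $j$ in the
stack of $G$-bundles (\cite[2.10.5]{BD}; see also \cite[Section 3]{BKV}).
On such a bundle the $L$-operators of our type depend on at most
$(g-1)\dim\g+j+\sum\dim\Orb_{\mu_i}$ parameters. So the pairs $(E,L)$
with $H^0(\ad E)\ne0$ form a stack of dimension less than $d$. The image
of a leaf in the stack of pairs has dimension $\dim V-h^0(\cZ)\ge d$.
Hence $H^0(\ad E)=0$ at a general point of any leaf, and $2n=d$.

Let $\cB$ be an irreducible \'etale chart of the stack of bundles with
$H^0(\ad E)=0$. For these bundles $H^1(\ad E\otimes K)=0$, so all
principal parts are attained. The $L$-operators of our type over $\cB$
therefore form a smooth irreducible variety, which is a leaf. Near its
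general point, every leaf is locally isomorphic to one of these. Thus we
may assume that $\cP$ is this variety.

We claim that at a general point of $\cP$
\begin{equation}\label{E:vanish}
 H^0(\cZ(P_i))=0\quad\text{for all }i .
\end{equation}
First consider the leaf of holomorphic operators $L^0$ over $\cB$. By
\eqref{E:rank}, there $H$ has rank
$(g-1)\dim\g=\sum_jh^0(K^{d_j})$, so it is dominant. Hence a general
$L^0$ is regular at a general point of $\Sigma$. By Lemma \ref{L:rank}
the cokernel of $\ad L^0$ has no torsion, so $L^0$ is regular everywhere.
By Kostant's theorem \cite{Ko}, the gradients $\nabla\chi_j(L^0)$ form a
basis of its centralizer at each point. The centralizer sheaf is
therefore $\bigoplus K^{1-d_j}$. As $\deg K^{1-d_j}(P_i)<0$, the map
$\ad L^0$ is injective on $H^0(\ad E(P_i))$. Take any $L$ of type
$(\mu_i)$ on the same bundle. Then $L+tL^0$ has the same type and
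satisfies \eqref{E:vanish} for large $t$. The condition is open, so the
claim follows.

Let $P=P_i$. By \eqref{E:vanish} and Serre duality, $H^1(\cQ(-P))=0$. So
$H^0(\cQ)$, and hence $V$, maps onto the fibre of $\cQ$ at $P$. Adding
coboundaries, we see that the value of $u_P/dz$ at $P$ is arbitrary for
cocycles $(u_0,u_x,\xi_x)$. Now consider the bundle over $\cP$ of adapted
trivializations modulo $z^{m_i+1}$ at $P$. We have just shown that the
constant term of $L_P$, as a map from this bundle to $\g$, is a
submersion wherever \eqref{E:vanish} holds. So $Q$ does not vanish on the
general constant term. By Lemma \ref{L:def},
$\dim\tau(L_{P_i})=2\df\mu_i$ at a general point, and \eqref{E:rank}
completes the proof.
\end{proof}

\begin{theorem}\label{T:class}
Let $\g$ be simple, $g\ge2$, and $D$ an effective divisor. The spectral
Hamiltonians are complete on every leaf with poles bounded by $D$ if and
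only if $D$ has no multiple points or $\g$ is of one of the types
\begin{equation}\label{E:list}
 A_1,\ A_2,\ A_3,\ B_2,\ B_3,\ D_4,\ G_2 .
\end{equation}
\end{theorem}

These are exactly the simple subalgebras of $\so(8)$. We prove
sufficiency here and necessity in Section \ref{S:ex}. In the next proof,
$\fs$ is an analog of the shadow of \cite{AKOV}, and commutativity is
obtained by the argument of Duflo and Vergne \cite{DV}. For the statement
on complements, compare the case of ordinary stabilizers in \cite{Pa}.

\begin{lemma}\label{L:abel}
Let $\df\mu>0$. Then $\mu$ has order at least two. Moreover, $\g$ has an
abelian subalgebra $\fa$ with $\dim\fa\ge r+2$ such that on every
subspace $\fq$ complementary to $\fa$ some form $B_X$ is nondegenerate.
\end{lemma}

\begin{proof}
Consider the $\xi\in\g(\cO)$ for which $[\xi,\mu]$ is holomorphic, and
let $\fs$ be the subalgebra of their values $\xi(0)$. Let $\phi=\mu+Y$
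with $Y\in\g$. For two such elements,
$B_\phi(\xi,\eta)=\langle\xi,[\eta,\phi]\rangle$ is holomorphic. Its
value at $0$ depends on $\xi$ only through $\xi(0)$, and by skew-symmetry
the same holds for $\eta$. We obtain a form $c_Y=c_0+B_Y$ on $\fs$.

In the basis \eqref{E:normal}, let $\Gamma_-$ be the span of the
$\xi_j,\eta_j$ with $e_j\le0$, and $\Gamma_+$ the span of all other basis
vectors. Then $\fs$ is spanned by the values at $0$ of $\Gamma_+$ and of
the $\xi_j,\eta_j$ with $e_j=0$. The kernel $\fa$ of $c_Y$ is the set of
values of $\Gamma_+$. Take $Y$ general. By Lemma \ref{L:def} some
exponent is positive, so $\dim\fa\ge r+2$. For $\mu=X/z$ we would have
$\fs=\g_X$, $c_0=0$ and $\dim\fa=\ind\g_X$, contrary to \eqref{E:El}.

The rank of $c_Y$ is maximal at $Y$. So its derivative $B_{Y'}$ in any
direction $Y'\in\g$ vanishes on the kernel $\fa$. This means that
$[\fa,\fa]=0$.

If $\g=\fq\oplus\fa$, then $\fq(\cO)$ projects isomorphically onto
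$\Gamma_-$. In the corresponding basis, the matrix of $B_\phi$ on
$\fq(\cO)$ is $B_-+O(z)$, where $B_-$ is its matrix on $\Gamma_-$. Since
$B_-^{-1}$ is holomorphic, this matrix is invertible over $\cK$. Take
$X=\phi(z)$ for a general small $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}, sufficiency]
By Theorem \ref{T:count} and Lemma \ref{L:abel}, it remains to show that
the algebras \eqref{E:list} contain no such $\fa$. Suppose one of them
does. By Borel's fixed point theorem, the closure of the $G$-orbit of
$\fa$ in the Grassmannian contains an abelian subalgebra $\fa_0$
normalized by a Borel subalgebra $\fb$. It is the sum of its intersection
with the Cartan subalgebra and of root spaces. That intersection is zero:
together with $h\ne0$, the algebra $\fa_0$ would contain a positive root
vector not commuting with $h$. Hence $\fa_0$ contains no negative root
vector either. So it is an abelian ideal of $\fb$.

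These ideals can be read off the root poset; see \cite{Su}. For
$A_1,A_2,A_3,B_2,G_2$ their largest dimensions are $1,2,4,3,3$, all less
than $r+2$. For $B_3$ and $D_4$ the largest dimension is $r+2$. It is
attained only by the nilradical of the stabilizer of an isotropic line,
and for $D_4$ by its images under triality.

In these two cases the opposite parabolic subalgebra is complementary to
$\fa_0$. So one of its conjugates $\fq$ is complementary to $\fa$. We
have $\fq\cong(\C\oplus\so(l))\ltimes\C^l$ with $l=5$ or $6$. By Lemma
\ref{L:abel}, $B_X$ is nondegenerate on $\fq$ for general $X$. The ideal
$\C^l$ is isotropic. Its orthogonal complement is the stabilizer of a
general covector on $\C^l$, namely $\so(l-1)\ltimes\C^l$. So $B_X$
induces a nondegenerate form on $\so(l-1)$. This is impossible, since
$\so(l-1)$ has index two.
\end{proof}

\section{Examples: incomplete hierarchies}\label{S:ex}

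Let $\g$ be simple and $\mu=ez^{-2}+\alpha z^{-1}$. An element
$\xi_0+z\xi_1$ stabilizes $\mu$ if and only if $\xi_0\in\g_e$ and
$[\xi_0,\alpha]+[\xi_1,e]=0$. The last equation is solvable for $\xi_1$
exactly when $\xi_0$ lies in the kernel $\g_{e,\alpha}$ of $B_\alpha$ on
$\g_e$. Therefore
\begin{equation}\label{E:dimO}
 \dim\Orb_\mu=2\dim\g-\dim\g_e-\dim\g_{e,\alpha}.
\end{equation}
Suppose that $\chi_j(\phi)-\chi_j(\phi')$ has a pole of order at most
$n_j\ge0$ for all $\phi,\phi'$ with principal part $\mu$. For $g\ge2$ and
one marked point $P$, the image of $H$ then lies in a translate of
$\bigoplus H^0(K^{d_j}(n_jP))$. By Theorem \ref{T:count} and the
Riemann--Roch theorem,
\begin{equation}\label{E:bound}
 \nu(\mu)\le\sum_jn_j .
\end{equation}

\smallskip
\emph{The algebras $\sln(2l+1)$ and $\spn(6)$.} Take a grading
$\g=\g_{-1}\oplus\g_0\oplus\g_1$, an element $e\in\g_1$ with
$[\g_0,e]=\g_1$, and a general $\alpha\in\g_0$. Then
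$\g_e=\mathfrak k\oplus\g_1$, where $\mathfrak k=\g_0\cap\g_e$. Since
$\langle\alpha,\g_1\rangle=0$, we get
\[
 \dim\g_e=\dim\g_0,\qquad \dim\g_{e,\alpha}=\dim\g_1+\ind\mathfrak k .
\]
The inner automorphism multiplying $\g_j$ by $z^j$ takes $\mu+O(1)$ to
$O(z^{-1})$. So we can take $n_j=d_j$, and
$\sum d_j=\frac12(\dim\g+r)$. By \eqref{E:dimO} and \eqref{E:bound},
\[
 2\df\mu\ge\dim\g_1-r-\ind\mathfrak k .
\]
For $\sln(2l+1)$ let $\g_1$ be the corner block of size $(l+1)\times l$,
and let $e$ have rank $l$. Then $\mathfrak k\cong\gl(l)\ltimes\C^l$,
which has index zero, so
\[
 \df\mu\ge l(l-1)/2 .
\]
In particular, the defect is positive for $\sln(5)$. For $\spn(6)$ let
$\g_1$ be the corner block of symmetric $3\times3$ matrices, and let $e$
be nondegenerate. Then $\mathfrak k=\so(3)$ and $2\df\mu\ge6-3-1=2$.

\smallskip
\emph{The algebra $\so(9)$.} Write $\C^9=\C^3\otimes\C^3$ and
$e=1\otimes t$, where $t\in\so(3)$ is a nonzero nilpotent. Grade the
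second factor by $-1,0,1$ so that $t$ has degree one. This gives
$\g=\g_{-2}\oplus\dots\oplus\g_2$ with $e\in\g_1$. We have
\[
 \g_e=\{A\otimes1+C\otimes t+A'\otimes t^2\mid
 A,A'\text{ skew-symmetric},\ C\text{ symmetric}\},
\]
so $\dim\g_e=12$. Choose $\alpha\in\g_{-1}$ inducing on $\g_e$ the
functional $\operatorname{tr}(C_0C)$, where $C_0$ is diagonal with
distinct entries. Then $\g_{e,\alpha}$ is given by
$[C_0,A]=[C_0,C]=0$. Thus $A=0$ and $C$ is diagonal, and
$\dim\g_{e,\alpha}=6$. By \eqref{E:dimO}, $\dim\Orb_\mu=54$.

The automorphism multiplying $\g_j$ by $z^{j/2}$ takes $\phi=\mu+O(1)$ to
$z^{-3/2}(e+\alpha+O(z^{1/2}))$. Hence
\[
 \chi_j(\phi)=z^{-3d_j/2}\bigl(\chi_j(e+\alpha)+O(z^{1/2})\bigr).
\]
The degrees are $2,4,6,8$, and only integer powers of $z$ occur in
$\chi_j(\phi)$. So we can take $n_j=3d_j/2-1$. This gives
$\nu(\mu)\le2+5+8+11=26$ and $\df\mu\ge1$.

\begin{proof}[Proof of Theorem \ref{T:class}, necessity]
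By Theorem \ref{T:count} it suffices to find, for every $\g$ outside
\eqref{E:list}, a principal part of order two with positive defect. We
have done so for $A_4$, $C_3$ and $B_4$. Every other such $\g$ has a Levi
subalgebra $\fl$ with $[\fl,\fl]$ of type $A_4$ or $C_3$. Let
$\mu'=ez^{-2}+\alpha z^{-1}$ be the above example in $[\fl,\fl]$. Take a
semisimple $h$ with $\g_h=\fl$, and put $\mu=hz^{-2}+\mu'$.

As $e$ is nilpotent, $\ad(h+e)$ is invertible on $\fl^\perp$. So the map
$\fl^\perp\times\fl\to\g$, $(\eta,X)\mapsto\Ad(\exp\eta)X$, is locally
invertible at $(0,h+e)$. Let $\phi=\mu+Y$ with general $Y$, and apply the
inverse map to $z^2\phi=h+e+z\alpha+O(z^2)$. We find that $\phi$ is
$G(\cO)$-conjugate to some $\phi'\in\mu+\fl(\cO)$. The form $B_{\phi'}$
splits along $\fl\oplus\fl^\perp$. Hence the component $\phi''$ of
$\phi'$ in $[\fl,\fl]$ is regular, and its exponents are among those of
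$\phi$. Its principal part is $\mu'$. By Lemma \ref{L:def},
\[
 2\df\mu=\dim\tau(\phi)\ge\dim\tau(\phi'')\ge2\df\mu'>0 .\qedhere
\]
\end{proof}

\emph{The algebra $G_2$ in genus zero.} Finally we show that Theorem
\ref{T:class} does not extend to $\Sigma=\mathbb P^1$. Let $e$ be a
subregular nilpotent of $G_2$. Half of its Dynkin grading is
$\g=\g_{-2}\oplus\dots\oplus\g_2$, with $e\in\g_1$ and $\dim\g_{\pm2}=1$.
The Slodowy slice $\cS\subset e+\g_{-1}+\g_{-2}$ has dimension four. On
it the invariant of degree six is $w^2$ plus a cubic in the
$\g_{-1}$-component, where $w$ is a coordinate on $\g_{-2}$ \cite{Sl}.
The slice meets each regular orbit in a surface on which the Kirillov
form is nondegenerate \cite{GG}.

Take a simple root $\beta$, a root vector $e_\beta$, and a nonzero Cartan
element $h$ with $\beta(h)=0$. The element $X=h+e_\beta$ is regular. Put
$L=X\,dz/z$ on $U_0=\C^*$, and
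\[
 \Psi_\infty=z^{-\varpi},\qquad \Psi_0=z^{-\theta}\psi,\qquad
 \Ad(\psi)X\in\cS .
\]
Here $\varpi$ is the fundamental coweight dual to $\beta$, and $\theta$
is the cocharacter defining the grading. Choosing $\psi$ over an \'etale
chart of the surface $\cS\cap GX$, we obtain a two-dimensional family of
$L$-operators. They have principal part $ez^{-2}$ at $0$, and a simple
pole with residue $-h$ at $\infty$. These orbits have dimensions $20$ and
$10$, so $\dim V=2+2h^0(\cZ)$ by \eqref{E:dimV}. The form \eqref{E:KP}
equals $-\delta\langle X,\psi^{-1}\delta\psi\rangle$, which is the
Kirillov form of the surface. Hence the family is a leaf wherever
$H^0(\cZ)=0$.

This holds on the dense open set $w\ne0$. There the gradient of the
invariant of degree six has a nonzero $\g_2$-component. It is a
combination of $\Ad(\psi)X$ and $\Ad(\psi)e_\beta$, so
$\Ad(\psi)e_\beta$ has a nonzero $\g_2$-component too. A global section
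of $\cZ$ has the form $a(z)X+b(z)e_\beta$ with Laurent polynomials $a,b$.
Holomorphy at $\infty$ gives $\deg a\le0$ and $\deg b\le1$. Holomorphy at
$0$ gives $b=O(z^2)$ in degree two, and then $a=O(z)$ in degree one. So
$a=b=0$. We have obtained a two-dimensional leaf on which all spectral
Hamiltonians are constant.

\begin{thebibliography}{99}

\bibitem{AKOV}
Avni, N., Klopsch, B., Onn, U., Voll, C. \emph{Similarity classes of
integral $p$-adic matrices and representation zeta functions of groups of
type $A_2$}. Proc. London Math. Soc. \textbf{112} (2016).

\bibitem{BKV}
Baraglia, D., Kamgarpour, M., Varma, R. \emph{Complete integrability of
the parahoric Hitchin system}. Int. Math. Res. Not. (2019).
arXiv:1608.05454.

\bibitem{BD}
Beilinson, A., Drinfeld, V. \emph{Quantization of Hitchin's integrable
system and Hecke eigensheaves}. Preprint.

\bibitem{Boa}
Boalch, P. \emph{Wild character varieties, meromorphic Hitchin systems
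and Dynkin diagrams}. arXiv:1703.10376.

\bibitem{Bol}
Bolsinov, A.V. \emph{Commutative families of functions related to
consistent Poisson brackets}. Acta Appl. Math. \textbf{24} (1991).

\bibitem{Bot}
Bottacin, F. \emph{Symplectic geometry on moduli spaces of stable pairs}.
Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995).

\bibitem{CM}
Charbonnel, J.-Y., Moreau, A. \emph{The index of centralizers of elements
of reductive Lie algebras}. Doc. Math. \textbf{15} (2010).

\bibitem{dG}
de Graaf, W.A. \emph{Computing with nilpotent orbits in simple Lie
algebras of exceptional type}. LMS J. Comput. Math. \textbf{11} (2008).

\bibitem{DV}
Duflo, M., Vergne, M. \emph{Une propri\'et\'e de la repr\'esentation
coadjointe d'une alg\`ebre de Lie}. C. R. Acad. Sci. Paris \textbf{268}
(1969).

\bibitem{Fa}
Faltings, G. \emph{Stable $G$-bundles and projective connections}.
J. Algebraic Geom. \textbf{2} (1993).

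\bibitem{GG}
Gan, W.L., Ginzburg, V. \emph{Quantization of Slodowy slices}. Int. Math.
Res. Not. (2002).

\bibitem{Gi}
Ginzburg, V. \emph{The global nilpotent variety is Lagrangian}. Duke
Math. J. \textbf{109} (2001).

\bibitem{Hi}
Hitchin, N. \emph{Stable bundles and integrable systems}. Duke Math. J.
\textbf{54} (1987).

\bibitem{HM}
Hurtubise, J., Markman, E. \emph{Elliptic Sklyanin integrable systems for
arbitrary reductive groups}. arXiv:math/0203031.

\bibitem{Ko}
Kostant, B. \emph{Lie group representations on polynomial rings}. Amer.
J. Math. \textbf{85} (1963).

\bibitem{Kr}
Krichever, I.M. \emph{Vector bundles and Lax equations on algebraic
curves}. Comm. Math. Phys. \textbf{229} (2002).

\bibitem{KS}
Krichever, I.M., Sheinman, O.K. \emph{Lax operator algebras}. Funct.
Anal. Appl. \textbf{41} (2007).

\bibitem{LL}
Lee, J.C., Lee, S. \emph{Symplectic leaves of meromorphic Hitchin
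systems}. arXiv:2606.31123.

\bibitem{Ma}
Markman, E. \emph{Spectral curves and integrable systems}. Compositio
Math. \textbf{93} (1994).

\bibitem{MF}
Mishchenko, A.S., Fomenko, A.T. \emph{Generalized Liouville method of
integration of Hamiltonian systems}. Funct. Anal. Appl. \textbf{12}
(1978).

\bibitem{Pa}
Panyushev, D.I. \emph{The index of subalgebras and strange coadjoint
orbits}. arXiv:2605.28796.

\bibitem{PY}
Panyushev, D.I., Yakimova, O.S. \emph{Poisson-commutative subalgebras and
complete integrability on non-regular coadjoint orbits and flag
varieties}. Math. Z. \textbf{295} (2020). arXiv:1902.09221.

\bibitem{Sh09}
Sheinman, O.K. \emph{Lax operator algebras and Hamiltonian integrable
hierarchies}. arXiv:0910.4173.

\bibitem{Sh16}
Sheinman, O.K. \emph{Lax operator algebras and integrable systems}.
Russian Math. Surveys \textbf{71} (2016). arXiv:1602.04320.

\bibitem{Sl}
Slodowy, P. \emph{Simple singularities and simple algebraic groups}.
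Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem{Su}
Suter, R. \emph{Abelian ideals in a Borel subalgebra of a complex simple
Lie algebra}. Invent. Math. \textbf{156} (2004).

\bibitem{Ya}
Yakimova, O.S. \emph{The index of centralizers of elements in classical
Lie algebras}. Funct. Anal. Appl. \textbf{40} (2006).

\end{thebibliography}
\end{document}
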